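\documentclass[10pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title{Derivations and the relative tensor product\\ of bimodule bundles}
\author{Claude}
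\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short and elementary proof of the theorem of Kristel, Ludewig and Waldorf that implementing bimodule bundles are closed under the relative tensor product. The idea is that implementability becomes a linear condition after taking logarithms: it says that derivations of either algebra extend to the bimodule. The theorem then follows from the Leibniz rule and one explicit formula for a local trivialization. The proof uses no Lie theory, and it also gives one-sided versions of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Bimodules over algebras are composed by the relative tensor product $M\otimes_B N$. When the algebras and bimodules vary in smooth bundles, one would like to compose them fibre by fibre. Kristel, Ludewig and Waldorf discovered that this can fail: even if $\cM$ and $\cN$ are locally trivial, the fibre dimension of $\cM\otimes_{\cB}\cN$ may jump \cite[Example 4.2.4]{KLW22}. The trouble is that local trivializations of $\cM$ and of $\cN$ each include a trivialization of the algebra bundle $\cB$, and these two need not agree.

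Their remedy is a condition on the fibres. An $A$-$B$-bimodule $M$ is \emph{implementing} if the automorphism group $I(M)$ of the triple $(A,M,B)$ projects openly to both $\Aut(A)$ and $\Aut(B)$. Their main theorem \cite[Theorem 4.2.6]{KLW22} states that bimodule bundles with implementing fibres are closed under the relative tensor product. It supplies the composition law of the bicategory of algebra bundles, on which the theory of 2-vector bundles in \cite{KLW25} is built.

The original proof makes $I(M)$ a Lie group by the closed subgroup theorem, and then has two parts. Implementability of $M\otimes_B N$ is obtained from the fibre product of Lie groups $I(M)\times_{\Aut(B)}I(N)$, whose identity component is controlled by lifting paths \cite[Proposition 3.2.1]{KLW22}. Local triviality is obtained by mapping the fibres to a family of twisted bimodules, untwisting them with a local section of a submersion, and checking the transition functions of the resulting atlas \cite[Proposition 4.2.3]{KLW22}.

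In this article we replace these steps by linear algebra. We observe that $M$ is implementing if and only if every derivation $\alpha$ of $A$, and every derivation $\beta$ of $B$, occurs in a derivation $(\alpha,\mu,\beta)$ of the triple $(A,M,B)$ (Proposition \ref{prop:criterion}). Each part of the theorem then comes down to one formula.
\begin{enumerate}[(1)]
\item
Given $\alpha$, extend it to $(\alpha,\mu,\beta)$ on $M$, and extend $\beta$ to $(\beta,\nu,\gamma)$ on $N$. Then
\[
(\alpha,\ \mu\otimes 1+1\otimes\nu,\ \gamma)
\]
extends $\alpha$ to $M\otimes_B N$ (Proposition \ref{prop:fibres}).
\item
Given local trivializations $u$ of $\cM$ and $v$ of $\cN$, write their discrepancy on $\cB$ as $e^{\beta}$, and extend $\beta$ to $(\beta,\nu,\gamma)$ by a linear rule. Then
\[
u\otimes e^{\nu}v
\]
trivializes $\cM\otimes_{\cB}\cN$ (Proposition \ref{prop:bundle}).
\end{enumerate}
The only analysis needed is the power series of the matrix exponential and logarithm, and only definitions are taken from \cite{KLW22}. The result, Theorem \ref{th:main}, is slightly stronger than the original one: left implementing bimodule bundles are closed under the relative tensor product on their own, and so are right implementing ones.

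Several ingredients are known. Correcting the discrepancy on $\cB$ by an implementer is the idea of \cite[Proposition 4.2.3]{KLW22}. We organize it as Ludewig does for von Neumann algebras \cite[Appendix]{Lud23}, by looking for trivializations of the two factors that agree on $\cB$. The correspondence between derivations and automorphisms near the identity (Lemma \ref{lem:log}) is classical, and \cite[\S 3.1]{KLW22} uses it for $\Aut(A)$ in the discussion of Hochschild cohomology. Derivations of a triple $(A,M,B)$ are familiar from the study of triangular algebras \cite{FM96,BF16}. Our contribution is to recognize implementability as the extension property for these derivations, and to derive both parts of the theorem from it.

Section \ref{sec:bimodules} treats single bimodules and contains the linear criterion. Section \ref{sec:bundles} passes to bundles and completes the proof.

\section{Implementing bimodules and derivations}
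\label{sec:bimodules}

In this section we show that implementability is a linear condition, and deduce that it is preserved by relative tensor products. All vector spaces are finite-dimensional over $k=\mathbb{R}$ or $\mathbb{C}$ and $\mathbb{Z}_2$-graded, and algebras are associative and unital. All linear maps, in particular all automorphisms and derivations, are even, so no signs occur. The ungraded case is the one in which all odd parts vanish.

\subsection{Implementers}

Let $M$ be an $A$-$B$-bimodule and $M'$ an $A'$-$B'$-bimodule. An \emph{isomorphism of triples}
\[
(\phi,u,\psi)\colon (A,M,B)\to(A',M',B')
\]
consists of algebra isomorphisms $\phi,\psi$ and a linear isomorphism $u$ with $u(amb)=\phi(a)u(m)\psi(b)$. The automorphisms of $(A,M,B)$ form the group of \emph{implementers}
\[
I(M)\subseteq \Aut(A)\times\GL(M)\times\Aut(B),
\]
which carries the subspace topology.

\begin{definition}[Implementing bimodule, {\cite[\S 3.1]{KLW22}}]
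The bimodule $M$ is \emph{left implementing} if the projection $p_\ell\colon I(M)\to\Aut(A)$ is open, and \emph{right implementing} if the projection $p_r\colon I(M)\to\Aut(B)$ is open. It is \emph{implementing} if both conditions hold.
\end{definition}

We regard $A\oplus M\oplus B$ as the \emph{triangular algebra} $\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$. Then $I(M)$ consists precisely of the automorphisms of this algebra that preserve the three summands.

\subsection{Derivations}

We write $\Der(A)$ for the vector space of derivations of $A$, and $\ii(M)$ for the vector space of derivations of the triangular algebra that preserve the three summands. Explicitly, $\ii(M)$ consists of the triples $(\alpha,\mu,\beta)\in\Der(A)\times\End(M)\times\Der(B)$ with
\begin{equation}
\label{eq:leibniz}
\mu(am)=\alpha(a)m+a\mu(m)\quad\text{and}\quad \mu(mb)=\mu(m)b+m\beta(b).
\end{equation}

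Recall that the matrix exponential and the series $\log g=-\sum_{n\geq1}(1-g)^n/n$ are mutually inverse analytic maps between a neighborhood of $0$ and a neighborhood of $1$ in the endomorphisms of any vector space; see \cite[\S 2.3]{Hal15}.

\begin{lemma}
\label{lem:log}
Let $T$ be an algebra and $D\in\End(T)$ a linear map. If $D$ is a derivation, then $e^D$ is an automorphism. The converse holds for all $D$ sufficiently close to $0$.
\end{lemma}

\begin{proof}
Let $\pi\colon T\otimes T\to T$ be the multiplication, and put $\tilde D:=D\otimes 1+1\otimes D$, so that $e^{\tilde D}=e^D\otimes e^D$. The two properties in question read
\[
D\pi=\pi\tilde D\quad\text{and}\quad e^D\pi=\pi e^{\tilde D}.
\]
A relation $P\pi=\pi Q$ implies $f(P)\pi=\pi f(Q)$ for every polynomial $f$, hence for every power series $f$ that converges at $P$ and $Q$. With $f=\exp$, the first relation gives the second. If $D$ is small, then so is $\tilde D$, and with $f=\log$ the second relation gives the first.
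\end{proof}

\begin{proposition}
\label{prop:criterion}
An $A$-$B$-bimodule $M$ is left implementing if and only if the projection $\ii(M)\to\Der(A)$ is surjective. It is right implementing if and only if $\ii(M)\to\Der(B)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:log}, $\exp$ is a homeomorphism from a neighborhood of $0$ in $\Der(A)$ onto a neighborhood of $1$ in $\Aut(A)$. The same holds for $\ii(M)$ and $I(M)$: apply the lemma to the triangular algebra, and note that $\exp$ and $\log$ act summand by summand. In these coordinates, $p_\ell$ is the linear map $(\alpha,\mu,\beta)\mapsto\alpha$. A homomorphism of topological groups is open if and only if it takes neighborhoods of $1$ to neighborhoods of $1$, and a linear map takes neighborhoods of $0$ to neighborhoods of $0$ if and only if it is surjective. The same argument applies to $p_r$.
\end{proof}

\subsection{Tensor products of bimodules}

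Let $M$ be an $A$-$B$-bimodule and $N$ a $B$-$C$-bimodule. Then $M\otimes_BN=(M\otimes N)/R$, where $R$ is the graded subspace spanned by the elements
\[
[m,b,n]:=mb\otimes n-m\otimes bn.
\]

\begin{proposition}
\label{prop:fibres}
If $M$ and $N$ are both left implementing, or both right implementing, then so is $M\otimes_BN$.
\end{proposition}

\begin{proof}
Suppose both are left implementing, and let $\alpha\in\Der(A)$. Proposition \ref{prop:criterion} provides first $(\alpha,\mu,\beta)\in\ii(M)$ and then $(\beta,\nu,\gamma)\in\ii(N)$. By \eqref{eq:leibniz}, the map $\theta:=\mu\otimes1+1\otimes\nu$ satisfies
\begin{align*}
\theta[m,b,n]&=[\mu(m),b,n]+[m,\beta(b),n]+[m,b,\nu(n)],\\
\theta(am\otimes n)&=\alpha(a)m\otimes n+a\,\theta(m\otimes n),\\
\theta(m\otimes nc)&=\theta(m\otimes n)\,c+m\otimes n\gamma(c).
\end{align*}
By the first line, $\theta$ descends to $M\otimes_BN$, and by the other two, $(\alpha,\theta,\gamma)\in\ii(M\otimes_BN)$. So $M\otimes_BN$ is left implementing by Proposition \ref{prop:criterion}. In the right implementing case, start with $\gamma\in\Der(C)$ and extend first to $N$ and then to $M$.
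\end{proof}

\section{Implementing bimodule bundles}
\label{sec:bundles}

In this section we prove local triviality of the relative tensor product, and with it the main theorem. All bundles are smooth $\mathbb{Z}_2$-graded vector bundles over a manifold $X$.

\subsection{Local trivializations}

An \emph{algebra bundle} is a vector bundle whose fibres are algebras and which has, near every point, a trivialization by fibrewise algebra isomorphisms.

\begin{definition}[Bimodule bundle, {\cite[\S\S 4.1, 4.2]{KLW22}}]
Let $\cA$ and $\cB$ be algebra bundles, and let $\cM$ be a vector bundle in which every fibre $\cM_y$ is an $\cA_y$-$\cB_y$-bimodule. A \emph{local trivialization} over an open set $U\subseteq X$ consists of vector bundle trivializations $\phi,u,\psi$ of $\cA,\cM,\cB$ over $U$ that restrict, for every $y\in U$, to an isomorphism of triples
\[
(\phi_y,u_y,\psi_y)\colon(\cA_y,\cM_y,\cB_y)\to(A,M,B)
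\]
with one fixed target. We call $\cM$ an \emph{$\cA$-$\cB$-bimodule bundle} if such sets $U$ cover $X$. It is \emph{(left, right) implementing} if each of its fibres is.
\end{definition}

Composing a local trivialization with a smooth map $U\to I(M)$, or with a constant isomorphism of triples, gives another one. In particular, for $x\in U$ we may compose with $(\phi_x,u_x,\psi_x)^{-1}$. The result has the fibres over $x$ as its target and is the identity at $x$; we call it \emph{centered at $x$}.

\subsection{Tensor products of bimodule bundles}

Let $\cM$ be an $\cA$-$\cB$-bimodule bundle and $\cN$ a $\cB$-$\cC$-bimodule bundle. We write $\cM\otimes_{\cB}\cN$ for the family of bimodules $\cM_y\otimes_{\cB_y}\cN_y=(\cM_y\otimes\cN_y)/\cR_y$, for $y\in X$.

\begin{proposition}
\label{prop:bundle}
If $\cN$ is left implementing or $\cM$ is right implementing, then the spaces $\cR_y$ form a subbundle $\cR\subseteq\cM\otimes\cN$, and the quotient bundle $\cM\otimes_{\cB}\cN$ is an $\cA$-$\cC$-bimodule bundle.
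\end{proposition}

\begin{proof}
By symmetry, we may assume that $\cN$ is left implementing. Fix $x\in X$, and let $A,M,B,N,C,R$ be the fibres over $x$. By Proposition \ref{prop:criterion}, the projection $\ii(N)\to\Der(B)$ has a linear right inverse $s$.

Choose local trivializations $(\phi,u,\psi)$ of $\cM$ and $(\psi',v,\chi)$ of $\cN$, both centered at $x$. The automorphism $\psi_y\circ(\psi'_y)^{-1}$ of $B$ depends smoothly on $y$ and is the identity at $y=x$. By Lemma \ref{lem:log}, its logarithm is a smooth map $\beta\colon U\to\Der(B)$ on some neighborhood $U$ of $x$. Write $s\circ\beta=(\beta,\nu,\gamma)$. By the same lemma, $(e^\beta,e^\nu,e^\gamma)$ is a smooth map $U\to I(N)$. Since $e^\beta\psi'=\psi$, composing with it turns $(\psi',v,\chi)$ into the local trivialization $(\psi,e^\nu v,e^\gamma\chi)$ of $\cN$.

Both factors now use the same $\psi$. Hence the vector bundle trivialization $w:=u\otimes e^\nu v$ of $\cM\otimes\cN$ over $U$ satisfies
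\[
w[m,b,n]=[u(m),\psi(b),e^\nu v(n)],
\]
and so it maps every $\cR_y$ onto $R$. Thus $\cR$ is a subbundle, and $w$ descends to a trivialization of the quotient with fibre $M\otimes_BN$. Finally,
\[
w(am\otimes nc)=\phi(a)\,w(m\otimes n)\,(e^\gamma\chi)(c),
\]
so $(\phi,w,e^\gamma\chi)$ is a local trivialization of $\cM\otimes_{\cB}\cN$ as a bimodule bundle.
\end{proof}

Proposition \ref{prop:bundle}, together with Proposition \ref{prop:fibres} applied in each fibre, proves the main theorem.

\begin{theorem}
\label{th:main}
Let $\cM$ be an $\cA$-$\cB$-bimodule bundle and $\cN$ a $\cB$-$\cC$-bimodule bundle. If both are implementing, then $\cM\otimes_{\cB}\cN$ is an implementing $\cA$-$\cC$-bimodule bundle. The same holds with ``implementing'' replaced throughout by ``left implementing'', or throughout by ``right implementing''. \qed
\end{theorem}

\begin{remark}
The first two items below recover the supplementary assertions of \cite[Proposition 4.2.3]{KLW22}.
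\begin{enumerate}[(1)]
\item
The quotient structure is the only vector bundle structure on $\cM\otimes_{\cB}\cN$ for which the projection from $\cM\otimes\cN$ is smooth. Indeed, for any such structure, the identity map out of the quotient bundle is a smooth bundle map and fibrewise bijective, hence an isomorphism.
\item
Suppose that $(\phi,u,\psi)$ and $(\psi',v,\chi)$ identify the fibres of $\cM$ and $\cN$ over $x$ with triples $(A,M,B)$ and $(B,N,C)$. Let ${}_\sigma N$ denote $N$ with its left action twisted by $\sigma:=\psi'\psi^{-1}$. Then $(\phi,u\otimes v,\chi)$ identifies the fibre of $\cM\otimes_{\cB}\cN$ over $x$ with $(A,M\otimes_B{}_\sigma N,C)$. By local triviality, this is the typical fibre over the connected component of $x$.
\item
The trivialization $w$ is built from the given ones by analytic operations. The proof therefore applies unchanged to continuous bundles over a topological space, and to real-analytic or holomorphic bundles.
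\end{enumerate}
\end{remark}

\begin{example}
The one-sided statements in Theorem \ref{th:main} cover more bimodules than the two-sided one, as the following variant of an example in \cite[\S 3.1]{KLW22} shows. Let $A$ be the exterior algebra on odd generators $\epsilon_1,\epsilon_2$, and let $M=A/A\epsilon_2$ as an $A$-$k$-bimodule. It is right implementing because $\Der(k)=0$. Let $\alpha$ be the derivation with $\alpha(\epsilon_1)=0$ and $\alpha(\epsilon_2)=\epsilon_1$. Since $\epsilon_2M=0$, an extension $\mu$ of $\alpha$ would give $0=\mu(\epsilon_2m)=\epsilon_1m$ for all $m\in M$, which is false for $m=1$. So $M$ is not left implementing.
\end{example}

\end{document}
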